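\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\gc}{G^{\mathbb C}}
\newcommand{\mo}{/\!\!/}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\theenumi}{\roman{enumi}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{corr}{Corollary}[section]
\newtheorem{rema}{Remark}[section]

\title{The extended future tube conjecture via Dirac matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textsc{Abstract.}
Let $T\subset\CC^{1+n}$ be the tube over the forward light cone. We give an
elementary proof that $\mathrm{SO}_\CC(1,n)\cdot T^N$ is a domain of holomorphy
for all $n$ and $N$. A point belongs to this domain exactly when a certain
system of linear matrix inequalities is solvable. Convex separation then
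yields, through any other point, an algebraic hypersurface which misses the
domain.
\end{quote}

\bigskip
\noindent
Fix integers $n,N\geq 1$. We write the vectors of $V=\CC^{1+n}$ as $z=(z_0,z')$
or as $z=x+iy$ with $x,y$ real, and we set
$$z\bullet w=z_0w_0-z_1w_1-\dots-z_nw_n,\qquad \eta(z)=z\bullet z .$$
With $|\cdot|$ the Euclidean norm, the forward cone and the future tube are
$$C=\{y\in\RR^{1+n};\ y_0>|y'|\},\qquad T=\RR^{1+n}+iC .$$
Let $\gc=\mathrm{SO}_\CC(1,n)$ be the group of linear maps of $V$ which
preserve $\eta$ and have determinant one, and let $G=\mathrm{SO}_\RR(1,n)^0$ be
the identity component of its subgroup of real matrices. The extended future
tube is
$$Z=\gc\cdot T^N=\{(gz_1,\dots,gz_N);\ g\in\gc,\ z_1,\dots,z_N\in T\}
\subset V^N .$$
It is open, and it is connected because $\gc$ and $T^N$ are. Our purpose is a
short proof of the

\medskip
\noindent
\underline{Extended future tube conjecture:}
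\quad \emph{For all $n$ and $N$ the set $Z$ is a domain of holomorphy.}

\medskip
\noindent
The question comes from axiomatic quantum field theory, where the theorem of
Bargmann, Hall and Wightman continues the $G$-invariant holomorphic functions
from $T^N$ to $Z$ (see \cite{J}, \cite{StW}). For $n=3$ it was answered by Zhou
\cite{Z} with the minimum principle of Kiselman and Loeb, and Heinzner
\cite{He} gave a Hamiltonian version of the argument. The general case is due
to Heinzner and Sch\"utzdeller \cite{HeS}. They show that $T^N$ is orbit
connected, that $Z$ is saturated over $V^N\mo\gc$, and that an invariant
plurisubharmonic function is a relative exhaustion modulo $G$. They conclude by
K\"ahlerian reduction, the solution of the Levi problem on singular spaces and
a theorem on semistable quotients. Kukol \cite{K} has recently adapted this
method to unipotent subgroups of $G$.

\medskip
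\noindent
The proof below needs none of these steps, and it gives an explicit description
of $Z$. Let $z\mapsto\gamma(z)$ be the representation of $V$ by Dirac matrices.
We show that for $(z_1,\dots,z_N)\in V^N$ the following are equivalent.
\begin{enumerate}
\item The point $(z_1,\dots,z_N)$ lies in $Z$.
\item There is a Hermitian matrix $H$ such that $\im(H\gamma(z_j))$ is positive
definite for all $j$.
\item The linear map $X\mapsto\sum_j\gamma(z_j)XA_j-XR$ is invertible whenever
$R$ is Hermitian and $A_1,\dots,A_N$ are positive semidefinite with positive
definite sum.
\end{enumerate}
In passing from i.\ to ii.\ the unknown group element is replaced by an unknown
$H$ which enters linearly. Hence the Hahn--Banach theorem applies, and it leads
to iii. By iii.\ the complement of $Z$ is a union of algebraic hypersurfaces,
which implies the conjecture. Besides linear algebra and convex separation we
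use only the Cartan--Thullen theorem.

\medskip
\noindent
As far as we know, these descriptions of $Z$ are new, but several of the
devices are borrowed. The Dirac matrices take the place of the classical
$2\times2$ matrix model of $T$ used in \cite{Z} and \cite{He}. The
normalization and the first estimate in Lemma \ref{compact} follow
\cite[\S4]{HeS}. Convex separation already occurs in Jost's determination of
the real points of $Z$ (see \cite{J}). For a single matrix, ii.\ is the
indefinite Lyapunov inequality of \cite{OS}. Lemma \ref{alternative} is an
instance of the theorem of the alternative for matrix inequalities \cite{BF}.
Lemma \ref{determinant} adapts the usual proof that determinants of
semidefinite pencils are stable polynomials (see \cite{BB}), and turning a
separating functional into a matrix pencil is familiar from matrix convexity
\cite{EW}. What we need of all this is proved in the text.

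\section{Dirac matrices and the Minkowski space}\label{dirac}

We use the following standard properties of the Lorentz product. Here
$e_0=(1,0,\dots,0)$, and a bar over a set denotes its closure.
\begin{itemize}
\item The set $C$ is an open convex cone, so $\overline C+C\subset C$. A real
vector $v$ lies in $C$ if $v\bullet p>0$ for all
$p\in\overline C\setminus\{0\}$.
\item The group $G$ preserves $C$ and $T$, and every $G$-orbit in $C$ contains
a positive multiple of $e_0$.
\item The group $\gc$ is transitive on each quadric $\{\eta=c\}$, $c\neq0$
(Witt). Each of its elements is a product of an even number of reflections
$r_v(z)=z-2\frac{z\bullet v}{\eta(v)}v$, where $\eta(v)\neq0$
(Cartan--Dieudonn\'e).
\end{itemize}

\noindent
For a square matrix $M$ let $\im M=\frac1{2i}(M-M^*)$. We write $M>0$,
respectively $M\geq0$, if $M$ is Hermitian and positive definite, respectively
semidefinite. If $Q$ is Hermitian, then $\im\tr(MQ)=\tr((\im M)Q)$. In
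particular the product of two Hermitian matrices has real trace, and
\begin{equation}\label{trace}
\im\tr(MQ)>0\qquad\text{if }\ \im M>0,\quad Q\geq0,\quad Q\neq0 .
\end{equation}

\noindent
Choose pairwise anticommuting Hermitian matrices
$\beta,\alpha_1,\dots,\alpha_n$ of some size $m\times m$, each with square $I$.
Such systems exist with any number of members: start with the $1\times1$ matrix
$1$, and repeatedly replace each member $M$ by
$\left(\begin{smallmatrix}0&M\\ M&0\end{smallmatrix}\right)$ and adjoin
$\left(\begin{smallmatrix}I&0\\0&-I\end{smallmatrix}\right)$. For $z\in V$ put
$$\alpha(z')=z_1\alpha_1+\dots+z_n\alpha_n,\qquad
\gamma(z)=\beta\,(z_0I+\alpha(z')).$$

\begin{lemm}\label{clifford}
The complex linear map $\gamma:V\to\CC^{m\times m}$ has the following
properties.
\begin{enumerate}
\item $\gamma(z)\gamma(w)+\gamma(w)\gamma(z)=2(z\bullet w)I$ for all
$z,w\in V$.
\item For real $u$ the matrices $\beta\gamma(u)$ and $\gamma(u)\beta$ are
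Hermitian, i.e., $\gamma(u)^*=\beta\gamma(u)\beta$. They are positive definite
if $u\in C$, and positive semidefinite and non-zero if
$u\in\overline C\setminus\{0\}$.
\item For each $g\in\gc$ there is an invertible matrix $s$ with
$\gamma(gz)=s^{-1}\gamma(z)s$ for all $z\in V$.
\end{enumerate}
\end{lemm}

\begin{proof}
We have $\alpha(z')^2=(z_1^2+\dots+z_n^2)I$ and
$\gamma(z)^2=(z_0I-\alpha(z'))(z_0I+\alpha(z'))=\eta(z)I$. Polarization gives
i., which also shows that $\gamma$ is injective. The two matrices in ii.\ are
$u_0I\pm\alpha(u')$, and their eigenvalues lie in $\{u_0-|u'|,\,u_0+|u'|\}$.
This proves ii. Finally, i.\ implies
$\gamma(r_vz)=-\gamma(v)^{-1}\gamma(z)\gamma(v)$, and the signs cancel in a
product of an even number of reflections.
\end{proof}

\noindent
Let $\mathcal H$ be the real vector space of all Hermitian $m\times m$
matrices. To $H\in\mathcal H$ we attach the open convex, possibly empty, set
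$$\Omega_H=\{z\in V;\ \im(H\gamma(z))>0\}.$$
Lemma \ref{clifford} gives $\im(\beta\gamma(x+iy))=\beta\gamma(y)$ and, for $g$
and $s$ as in iii., $(s^*Hs)\gamma(gz)=s^*(H\gamma(z))s$. Therefore
\begin{equation}\label{covariance}
T\subset\Omega_\beta\qquad\text{and}\qquad g\cdot\Omega_H=\Omega_{s^*Hs}.
\end{equation}

\section{Matrix inequalities for the extended future tube}\label{lmi}

By (\ref{covariance}) every $\gc$-translate of $T$ lies in some $\Omega_H$.
This section establishes a converse.

\begin{theo}\label{move}
Let $H\in\mathcal H$ and let $K\subset\Omega_H$ be compact. Then
$g\cdot K\subset T$ for some $g\in\gc$.
\end{theo}

\noindent
We shall let $K$ grow out of a single point. The first lemma starts this
process, the second allows us to pass to limits, and the third pushes a limit
from $\overline T$ back into $T$.

\begin{lemm}\label{point}
For every $b\in\Omega_H$ there is a $g\in\gc$ with $gb\in T$.
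\end{lemm}

\begin{proof}
Let $\gamma(b)v=\lambda v$ with $v\in\CC^m\setminus\{0\}$. The number
$v^*H\gamma(b)v=\lambda\,v^*Hv$ has positive imaginary part, so $\lambda$ is
not real. From $\gamma(b)^2=\eta(b)I$ we get $\eta(b)=\lambda^2\neq0$. Hence
the orbit $\gc\cdot b$ contains $\lambda e_0$ and $-\lambda e_0$, and one of
these points is in $T$.
\end{proof}

\begin{lemm}\label{compact}
Let $B\subset V$ be a closed ball of radius $r>0$ and $(g_k)$ a sequence in
$\gc$ with $g_k\cdot B\subset T$. Then there are $h_k\in G$ such that a
subsequence of $(h_kg_k)$ converges in $\gc$.
\end{lemm}

\begin{proof}
Let $b$ be the center of $B$. Given $k$, choose $h_k\in G$ such that
$g=h_kg_k$ satisfies $gb=x+i\tau e_0$ with $x$ real and $\tau>0$. Then
$$\eta(b)=\eta(gb)=(x_0-|x'|+i\tau)(x_0+|x'|+i\tau),$$
and so $\tau^2\leq|\eta(b)|$. Let $v\in V$ with $|v|\leq r$ and put
$u=\im(gv)$. Since $g(b\pm v)\in T$, we have $\tau e_0\pm u\in C$, that is,
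$|u_0|+|u'|<\tau$. Thus $|\im(gv)|<\tau$. Replacing $v$ by $iv$ gives
$|\re(gv)|<\tau$. The operator norm of $h_kg_k$ is therefore at most
$2|\eta(b)|^{1/2}/r$ for all $k$. As $\gc$ is closed in the space of all
matrices, the lemma follows.
\end{proof}

\begin{lemm}\label{push}
Let $H\in\mathcal H$ and let $K\subset\Omega_H\cap\overline T$ be compact. Then
$g\cdot K\subset T$ for some $g\in\gc$.
\end{lemm}

\begin{proof}
The direction in which to move is read off from the complex bilinear form
$$\varphi(z,w)=\tr\big(H\gamma(z)\gamma(w)\beta\big)$$
on $V$. Let $a=\tr(H\beta)\in\RR$ and let $u,v$ be real vectors. By Lemma
\ref{clifford}\,ii.\ the adjoint of $\gamma(u)\gamma(v)\beta$ is
$\gamma(v)\gamma(u)\beta$. Together with Lemma \ref{clifford}\,i.\ this gives
$$\overline{\varphi(u,v)}=\varphi(v,u),\qquad
\varphi(u,v)+\varphi(v,u)=2a\;u\bullet v .$$
So on $\RR^{1+n}$ the real part of $\varphi(u,v)$ is $a\,u\bullet v$ and the
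imaginary part is skew-symmetric. The latter is thus equal to
$(\xi u)\bullet v$ for some $\xi$ in the real Lie algebra $\mathfrak{so}(1,n)$.
By complex bilinearity,
$$\varphi(z,w)=(az+i\xi z)\bullet w\qquad\text{for all }z,w\in V .$$
Now let $z=x+iy\in\Omega_H$ and $p\in\overline C\setminus\{0\}$. Applying
(\ref{trace}) to $M=H\gamma(z)$ and $Q=\gamma(p)\beta$, we obtain
$(ay+\xi x)\bullet p=\im\varphi(z,p)>0$. Since $p$ is arbitrary,
\begin{equation}\label{inward}
ay+\xi x\in C\qquad\text{for all }x+iy\in\Omega_H .
\end{equation}
For $\varepsilon\to0$ we have, uniformly for $z=x+iy\in K$,
$$\im\big(\exp(i\varepsilon\xi)z\big)=y+\varepsilon\,\xi x+O(\varepsilon^2)
=(1-\varepsilon a)\,y+\varepsilon\big(ay+\xi x+O(\varepsilon)\big).$$
Let $\varepsilon>0$ be small. The first summand on the right lies in
$\overline C$, because $K\subset\overline T$. The second lies in $C$, because
by (\ref{inward}) the vectors $ay+\xi x$ range over a compact subset of $C$.
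Hence the sum is in $C$, and $g=\exp(i\varepsilon\xi)\in\gc$ maps $K$ into $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{move}]
We may assume that $K$ is not empty and, after enlarging it inside the open set
$\Omega_H$, that it contains a closed ball with center $b$ and radius $r>0$.
For $t\in[0,1]$ the compact set $K_t=b+t(K-b)$ lies in the convex set
$\Omega_H$. Consider
$$J=\{t\in[0,1];\ g\cdot K_t\subset T\text{ for some }g\in\gc\}.$$
Lemma \ref{point} says that $0\in J$. Since $K$ is compact and $T$ is open, $J$
is open in $[0,1]$.

To see that $J$ is closed, let $t_k\to t>0$ and $g_k\cdot K_{t_k}\subset T$.
For large $k$ the set $K_{t_k}$ contains the ball of radius $tr/2$ around $b$.
By Lemma \ref{compact} and the $G$-invariance of $T$ we may assume that $(g_k)$
converges to some $g\in\gc$. Then
$g\cdot K_t\subset (g\cdot\Omega_H)\cap\overline T$. By (\ref{covariance}) we
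have $g\cdot\Omega_H=\Omega_{H'}$ for some $H'\in\mathcal H$. So Lemma
\ref{push} applies to $g\cdot K_t$ and shows that $t\in J$. Consequently
$J=[0,1]$, and $1\in J$ is the assertion.
\end{proof}

\begin{corr}\label{description}
A point $(z_1,\dots,z_N)\in V^N$ lies in $Z$ if and only if there is an
$H\in\mathcal H$ with $\im(H\gamma(z_j))>0$ for $j=1,\dots,N$.
\end{corr}

\begin{proof}
The condition is necessary by (\ref{covariance}). It is sufficient by Theorem
\ref{move}, applied to $K=\{z_1,\dots,z_N\}$.
\end{proof}

\section{Holomorphic convexity of the extended future tube}\label{convexity}

From now on $z=(z_1,\dots,z_N)$ and $w=(w_1,\dots,w_N)$ denote points of $V^N$.

\begin{theo}\label{hypersurface}
For every $w\in V^N\setminus Z$ there is a $\gc$-invariant holomorphic
polynomial $f$ on $V^N$ which vanishes at $w$ and has no zero in $Z$.
\end{theo}

\noindent
We first exhibit a family of polynomials without zeros in $Z$. Convex
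separation will then select a member which vanishes at $w$.

\begin{lemm}\label{determinant}
Let $A_1,\dots,A_N,R\in\mathcal H$ with $A_j\geq0$ and $A_1+\dots+A_N>0$. For
$z\in V^N$ define the linear map
$$L_z:\CC^{m\times m}\to\CC^{m\times m},\qquad
L_z(X)=\sum_{j=1}^N\gamma(z_j)XA_j-XR .$$
Then the polynomial $f(z)=\det L_z$ is $\gc$-invariant and has no zero in $Z$.
\end{lemm}

\begin{proof}
For $g$ and $s$ as in Lemma \ref{clifford}\,iii.\ we have
$L_{gz}(X)=s^{-1}L_z(sX)$. So $L_{gz}$ is conjugate to $L_z$, and $f$ is
invariant. It remains to show that $L_z$ is injective for $z\in T^N$. Let
$X\neq0$. The matrices $XA_jX^*$ are positive semidefinite and their sum is not
zero. Moreover $\im(\beta\gamma(z_j))>0$ for all $j$, and $\tr(\beta XRX^*)$ is
real. Hence (\ref{trace}) gives
$$\im\tr\big(\beta L_z(X)X^*\big)
=\sum_{j=1}^N\im\tr\big(\beta\gamma(z_j)\,XA_jX^*\big)>0,$$
and therefore $L_z(X)\neq0$.
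\end{proof}

\begin{lemm}\label{alternative}
If $w\in V^N\setminus Z$, then there are $Q_1,\dots,Q_N\geq0$ in $\mathcal H$,
not all zero, such that $R=\sum_j\gamma(w_j)Q_j$ is Hermitian.
\end{lemm}

\begin{proof}
By Corollary \ref{description} the real linear subspace
$$U=\big\{\big(\im(H\gamma(w_1)),\dots,\im(H\gamma(w_N))\big);\
H\in\mathcal H\big\}$$
of $\mathcal H^N$ does not meet the open convex cone of $N$-tuples of positive
definite matrices. By the Hahn--Banach theorem some linear form on
$\mathcal H^N$ is zero on $U$ and positive on this cone. Write it as
$(M_1,\dots,M_N)\mapsto\sum_j\tr(M_jQ_j)$ with $Q_j\in\mathcal H$ not all zero.
By continuity it is non-negative at $(0,\dots,vv^*,\dots,0)$ for all
$v\in\CC^m$, so $Q_j\geq0$. Its vanishing on $U$ means that
$$0=\sum_j\im\tr\big(H\gamma(w_j)Q_j\big)=\im\tr(HR)=\tr(H\im R)$$
for all $H\in\mathcal H$. Thus $\im R=0$.
\end{proof}

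\begin{proof}[Proof of Theorem \ref{hypersurface}]
Take $Q_j$ and $R$ from Lemma \ref{alternative}. Let $F=\bigcap_j\ker Q_j$ and
let $P\neq0$ be the orthogonal projection of $\CC^m$ onto $F^\perp$. The
matrices $Q_j$ and $R$ are Hermitian and vanish on $F$, so $PQ_j=Q_j$ and
$PR=R$. Put
$$A_1=Q_1+(I-P),\qquad A_j=Q_j\quad\text{for }j\geq2 .$$
These matrices are positive semidefinite and their common kernel is
$F\cap F^\perp=\{0\}$. Hence their sum is positive definite, and Lemma
\ref{determinant} provides an invariant polynomial $f(z)=\det L_z$ without
zeros in $Z$. Since $PA_j=Q_j$ for all $j$, we have
$$L_w(P)=\sum_j\gamma(w_j)Q_j-R=0 .$$
Thus $f(w)=0$.
\end{proof}

\begin{rema}
Lemma \ref{determinant} and the last proof show that conditions i.\ and iii.\
of the introduction are equivalent. For $N=1$ the choice $A_1=I$, $R=cI$ with
$c\in\RR$ gives the quadrics $\{\eta=c^2\}$, in agreement with the classical
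formula $\gc\cdot T=\eta^{-1}(\CC\setminus[0,\infty))$.
\end{rema}

\begin{theo}\label{main}
For all $n,N\geq1$ the domain $Z=\mathrm{SO}_\CC(1,n)\cdot T^N$ is a domain of
holomorphy.
\end{theo}

\begin{proof}
By the Cartan--Thullen theorem (see \cite[Theorem 2.5.5]{Ho}) it is enough to
show that for every non-empty compact set $K\subset Z$ the hull
$$\hat K=\{z\in Z;\ |h(z)|\leq\max_K|h|\text{ for all }h\in\mathcal O(Z)\}$$
is compact. The hull is closed in $Z$, and the coordinate functions show that
it is bounded. Let $w\in V^N\setminus Z$ and let $f$ be as in Theorem
\ref{hypersurface}. Since $1/f\in\mathcal O(Z)$, we have $|f|\geq\min_K|f|>0$
on $\hat K$. As $f(w)=0$, the point $w$ is not in the closure of $\hat K$. So
$\hat K$ is closed in $V^N$, and hence compact.
\end{proof}

\noindent
This completes the proof of the conjecture. Because the polynomials $f$ are
invariant, two statements which precede the conjecture in \cite{HeS} now come
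out as consequences. Let $\pi:V^N\to\CC^d$ be given by a finite set of
generators of the algebra $\CC[V^N]^{\gc}$. Its image is the affine variety
$V^N\mo\gc$, and $\pi$ maps $\gc$-stable sets which are closed in the Euclidean
topology onto closed sets (see \cite{Ne}).

\begin{corr}
We have $Z=\pi^{-1}(\pi(Z))$, and $\pi(Z)$ is an open Stein subspace of
$V^N\mo\gc$.
\end{corr}

\begin{proof}
For $w\notin Z$ write the polynomial of Theorem \ref{hypersurface} as
$f=q\circ\pi$ with a polynomial $q$ on $\CC^d$. Then $q$ vanishes at $\pi(w)$
and nowhere on $\pi(Z)$, so $\pi(w)\notin\pi(Z)$. This is the first claim. It
follows that $\pi(Z)$ is the complement in $V^N\mo\gc$ of the closed set
$\pi(V^N\setminus Z)$. The proof of Theorem \ref{main}, with $1/q$ in place of
$1/f$, shows that $\pi(Z)$ is holomorphically convex, and the coordinates of
$\CC^d$ separate its points.
\end{proof}

\noindent
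The orbit connectedness of $T^N$, its consequences for invariant analytic
subsets, and the identification of $\pi(Z)$ with a K\"ahlerian reduction are
further results of \cite{HeS}. They are neither used nor reproved here.

\end{document}
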